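# The Altschuler–Wu problem in higher dimensions: counterexamples and a pinching theorem of sharp order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altschuler and Wu proved that mean curvature flow of graphs with constant contact angle θ over a uniformly convex planar domain converges to a translating solution. We show that this is false in every dimension $n\ge3$, for every $\theta\ne\pi/2$. We also show that it is true if the principal curvatures of the boundary satisfy $(1-\sin\theta)\kappa_{\max}<2\kappa_{\min}$. This condition is optimal up to a dimensional constant, uniformly in θ. The proofs rest on an exponentially weighted capillary energy.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a smooth bounded domain with outer unit normal ν, and let $\theta\in(0,\pi)$. Write
$$W=\sqrt{1+|Du|^2},\qquad Tu=Du/W,\qquad \mathcal Mu=W\operatorname{div}Tu .$$
Mean curvature flow of graphs with contact angle θ is the problem
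$$u_t=\mathcal Mu\ \text{ in }\Omega\times(0,\infty),\qquad Tu\cdot\nu=\cos\theta\ \text{ on }\partial\Omega\times[0,\infty).\tag{1}$$
The initial datum $u_0$ is always smooth and satisfies the boundary condition. A *translator* is a solution $v(x)+ct$ with $v\in C^2(\overline\Omega)$. We call Ω *uniformly convex* if its principal curvatures are positive, and denote their extreme values on ∂Ω by $\kappa_{\min}$ and $\kappa_{\max}$.

### Previous results

Huisken [H] proved convergence to a constant when $\theta=\pi/2$. In 1994 Altschuler and Wu [AW] proved convergence to a translator for uniformly convex $\Omega\subset\mathbb R^2$ and every constant (or slowly varying) angle. Whether their theorem holds for $n\ge3$ has remained open. The best results known to us are these.

- Guan [G] proved long-time existence, with time-dependent gradient bounds.
- Ma, Wang and Wei [MWW] proved the analogue for the Neumann condition $\partial_\nu u=\phi$.
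- Gao, Ma, Wang and Weng [GMWW] proved convergence when θ is sufficiently close to $\pi/2$, depending on Ω. The extensions in [CHHL, GLX, CY], when applied to (1), also require a nearly vertical angle.
- Casteras, Heinonen, Holopainen and de Lira [CHHL] proved convergence assuming that a translator exists.

The preprint [CS] announces a higher-dimensional version of [AW]. Theorem A shows that no such version can cover all uniformly convex domains and constant angles.

### New results

Throughout, $n\ge3$.

**Theorem A.** *There is a constant $C_n$ with the following property. For every $\theta\in(0,\pi)\setminus\{\pi/2\}$ there is a smooth uniformly convex $\Omega\subset\mathbb R^n$, with*
$$(1-\sin\theta)\,\kappa_{\max}\le C_n\,\kappa_{\min},$$
*on which every solution of (1) satisfies*
$$\operatorname{osc}_\Omega u(\cdot,t)\ge|\cos\theta|\,t-C(u_0).$$
*In particular, there is no translator and no time-independent gradient bound.*

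**Theorem B.** *Let $\theta\in(0,\pi)$ and let Ω be smooth and uniformly convex. Suppose that either*

1. $(1-\sin\theta)\,\kappa_{\max}<2\kappa_{\min}$, *or*
2. *Ω is a body of revolution.*

*Then a translator $v+ct$ exists, and for every solution, $u-v-ct$ converges uniformly to a constant.*

For example, if $\kappa_{\max}\le2\kappa_{\min}$, the Altschuler–Wu theorem holds for all angles in all dimensions.

The case $\theta=\pi/2$ is Huisken's, and $u\mapsto-u$ exchanges θ and $\pi-\theta$. So from now on
$$0<\theta<\pi/2,\qquad\beta=\cos\theta,\qquad s=\sin\theta .$$

### Method

We use the idea of Cesaroni, Muratov and Novaga [CMN] for fronts in stratified media (see also [CN]). The speed of the leading edge is the value of $c$ at which an energy with exponential weight of rate $c$ becomes nonnegative, and the fastest front may occupy only part of the cross-section. Weighted area for translators goes back to Ilmanen [I].

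In [CMN] the contact angle is $\pi/2$ and the front is driven by a heterogeneous bulk force. Here it is driven by the wall. For Lipschitz $\zeta\ge0$ put
$$G_c(\zeta)=\int_\Omega\sqrt{c^2\zeta^2+|D\zeta|^2}-\beta\int_{\partial\Omega}\zeta,\qquad c_*=\inf\{c\ge0:\ G_c(\zeta)\ge0\text{ for all such }\zeta\}.$$

**Theorem C.** *Let Ω be any smooth bounded domain.*

*(a) We have $0<c_*<\infty$, and $t^{-1}\max u(\cdot,t)\to c_*$ for every solution.*

*(b) If there is no translator, then Ω contains a stable capillary minimal hypersurface, as defined in §2, that is invariant under all isometries of Ω.*

For Theorem A we build a domain in which $c_*$ is large while a barrier holds back most of the graph. For Theorem B we rule out the hypersurface in (b).

## 2. Conventions and quoted results

Let $D^\top$ denote the gradient along ∂Ω. Then
$$Tv\cdot\nu>\beta\iff\partial_\nu v>\frac\beta s\sqrt{1+|D^\top v|^2},\tag{2}$$
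and likewise with equalities. Extending ν to a smooth field of length at most one gives the trace inequality
$$\int_{\partial\Omega}v\le\int_\Omega|Dv|+C_\Omega\int_\Omega v\qquad(v\ge0).\tag{3}$$
For $v\in BV(\Omega)$ set $E(v)=\int_\Omega|Dv|-\beta\int_{\partial\Omega}v$, and write $E(\omega)=E(1_\omega)$ for sets.

We use four known results.

**(K1)** [G; GLX, §3.1] Problem (1) has a unique global classical solution, smooth for $t>0$. The comparison principle holds, and $|u_t|\le\Lambda:=\max|\mathcal Mu_0|$.

**(K2)** [CHHL, Proposition 2.1, the estimate following it, and Theorem 1.1] If $u-ct$ is bounded for some $c$, then $Du$ is bounded uniformly in time. Standard parabolic theory then bounds all higher derivatives for $t\ge1$. If a translator $v+ct$ exists, then $u-v-ct$ converges uniformly to a constant.

**(K3)** [DM, Theorems 1.2 and 1.10, Corollary 1.4, Remark 1.5] Let ω minimize $E(\omega)+\int_\omega g$, where $g\in L^\infty(\Omega)$. Outside a compact set of zero $\mathcal H^{n-3}$-measure, $\overline{\partial\omega\cap\Omega}$ is a $C^{1,1/2}$ hypersurface with boundary in ∂Ω. Its unit normal $N$ pointing into ω satisfies $N\cdot\nu=\beta$ along the boundary.

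Now let Σ be a smooth minimal hypersurface with $\partial\Sigma=\Sigma\cap\partial\Omega$ and $N\cdot\nu=\beta$ on ∂Σ. Let $A=\nabla N$, and let μ be the outer conormal, so that $\nu=s\mu+\beta N$. Let $\kappa_\perp$ be the normal curvature of ∂Ω in the direction orthogonal to ∂Σ.

**(K4)** [RS] Along a flow tangent to ∂Ω with normal velocity φ on Σ, the first variation of $E$ vanishes, and the second variation is
$$Q(\phi)=\int_\Sigma\big(|\nabla\phi|^2-|A|^2\phi^2\big)-\int_{\partial\Sigma}q\phi^2,\qquad q=\frac{\kappa_\perp-\beta A(\mu,\mu)}{s}.$$

We call such a nonempty Σ a *stable capillary minimal hypersurface* if:

- $\overline\Sigma\setminus\Sigma$ is compact and has zero $\mathcal H^{n-3}$-measure;
- $\mathcal H^{n-1}(\Sigma\cap B_r)\le Cr^{n-1}$ for all balls;
- $Q(\phi)\ge0$ for all Lipschitz φ with compact support in Σ. The support may meet ∂Σ.

## 3. The speed of the highest point

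Testing with $\zeta=1$ gives $c_*>0$. Since $\sqrt{c^2\zeta^2+|D\zeta|^2}\ge sc\zeta+\beta|D\zeta|$, (3) gives $c_*<\infty$. By continuity in $c$, we have $G_{c_*}\ge0$.

For a solution $u$ and $c>0$, put
$$\mathcal E_c(t)=G_c\big(e^{c(u-ct)}\big)=c\int_\Omega e^{c(u-ct)}W-\beta\int_{\partial\Omega}e^{c(u-ct)} .$$
Differentiate and integrate by parts. The boundary terms cancel, leaving
$$\mathcal E_c'(t)=-c\int_\Omega e^{c(u-ct)}\frac{(u_t-c)^2}{W}\le0.\tag{4}$$
Write $\bar u(t)=\max u(\cdot,t)$.

**Lemma 1.** *If $c>0$ and $G_c(\zeta)<0$ for some Lipschitz $\zeta\ge0$, then every solution satisfies $\bar u(t)\ge ct-C(u_0)$.*

*Proof.* Since $G_c$ is continuous on $W^{1,1}$, we may assume $\zeta=e^{cv}$ with $v$ smooth. Let $d=\operatorname{dist}(\cdot,\partial\Omega)$, and let $\chi_0\in C_c^\infty(\mathbb R)$ equal 1 near 0. Let $w$ be a smooth extension to $\overline\Omega$ of $\frac\beta s\sqrt{1+|D^\top v|^2}-\partial_\nu v$. For small $r>0$,
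$$v_r=v-w\,d\,\chi_0(d/r)\tag{5}$$
is smooth and satisfies the boundary condition, by (2). Also $e^{cv_r}\to\zeta$ in $W^{1,1}$ as $r\to0$.

For small $r$, the solution starting from $v_r$ therefore has $\mathcal E_c(0)<0$. By (4), $\beta\int_{\partial\Omega}e^{c(u-ct)}\ge-\mathcal E_c(0)>0$ for all $t$. This proves the claim for that solution. Any two solutions differ by a bounded amount, by comparison. ∎

**Lemma 2.** *Let $v\in C^2(\overline\Omega)$ satisfy $\max v=0$, $|\operatorname{div}Tv|\le\Lambda$, and $|Tv\cdot\nu|\le\beta$ on ∂Ω. Then*
$$|\{v>-1\}|\ge\lambda>0,\qquad\int_\Omega|De^{cv}|\le C\quad(c>0),$$
*where λ depends only on $\Omega,\beta,\Lambda$, and $C$ also on $c$.*

*Proof.* Let $w=\Gamma(v)$, with $\Gamma\ge0$ nondecreasing and Lipschitz. Then $Tv\cdot Dw\ge|Dw|-\Gamma'(v)$. Integration by parts and (3) give
$$(1-\beta)\int|Dw|\le\int\Gamma'(v)+C\int w .$$
The choice $w=e^{cv}$ gives the second claim.

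Next take $w=(v-k)_+$ with $-1\le k<0$, and set $I(k)=\int w>0$. For a.e. $k$ we have $I\le|\{v>k\}|=-I'$, so $\|w\|_{W^{1,1}}\le C(-I')$. The Sobolev and Hölder inequalities give $I\le C(-I')^{1+1/n}$, that is, $-(I^{1/(n+1)})'\ge1/C$. Integrating over $(-1,0)$ gives $|\{v>-1\}|\ge I(-1)\ge\lambda$. ∎

**Proof of Theorem C(a).** Lemma 1 gives $\liminf\bar u/t\ge c_*$. Let $c>c_*$ and $\zeta=e^{c(u-\bar u)}$. By $G_{c_*}\ge0$, Cauchy–Schwarz and Lemma 2,
$$G_c(\zeta)\ge\frac{c^2-c_*^2}2\int\frac{\zeta^2}{\sqrt{c^2\zeta^2+|D\zeta|^2}}\ge\frac{c^2-c_*^2}2\,\frac{(\int\zeta)^2}{\int\sqrt{c^2\zeta^2+|D\zeta|^2}}\ge\frac1C,$$
uniformly in $t$. By homogeneity and (4), $e^{c(\bar u-ct)}G_c(\zeta)\le\mathcal E_c(0)$. Hence $\bar u\le ct+C$. ∎

We record a consequence. By comparison, $a^+(t)=\max(u(\cdot,t)-u_0)$ is subadditive and $a^-(t)=\min(u(\cdot,t)-u_0)$ is superadditive. Thus $a^-(t)\le a^+(kt)/k\le a^+(t)$ for all $k\in\mathbb N$. Letting $k\to\infty$ gives
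$$\min u(\cdot,t)-C\le c_*t\le\bar u(t)+C.\tag{6}$$

## 4. Proof of Theorem A

The domain has two tips. Each ends in a short rounded ridge, slightly sharper than the critical wedge of Concus and Finn [CF]. This makes $c_*$ large. Farther from the tip, the domain resembles an elliptic cone, in which a saddle-shaped hypersurface acts as a barrier. The saddle requires $n\ge3$. A comparable splitting of speeds, caused by a variable bulk force, was found by Caffarelli and Monneau [CM].

### 4.1 The domain

Write points as $(x,z)$, with $x=(x_1,y)\in\mathbb R\times\mathbb R^{n-2}$ and $z\in\mathbb R$. We choose constants $\varepsilon,\delta,h$ in this order, depending only on $n$.

Let $\rho(x)=\sqrt{x_1^2+|y|^2/4}$. Fix $p_0\in C_c^\infty(\mathbb R^{n-1})$ equal to $x_1^2/2-|y|^2$ on $\{\rho\le7\}$. Put $p=\varepsilon p_0$, with $0<\varepsilon\le1/100$ so small that $|p|\le1/4$. On $\{\rho\le6\}$,
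$$\Delta p\le-\varepsilon,\qquad D^2p\ge-2\varepsilon I,\qquad|Dp|\le4\varepsilon\rho\le\tfrac14.\tag{7}$$
With $\sigma=3|y|^2/(16\rho^2)$ we have $|D\rho|^2=1-\sigma$ and $D\rho\cdot Dp=\varepsilon\rho(1-4\sigma)$. Hence, for $0<\rho\le6$,
$$|D\rho-Dp|^2\le1-\sigma(1-8\varepsilon\rho)-2\varepsilon\rho+16\varepsilon^2\rho^2\le1-\varepsilon\rho.\tag{8}$$

Fix a smooth convex function γ with $\gamma(t)=0$ for $t\le0$ and $\gamma(t)=t-1$ for $t\ge2$. For $0<h\le\delta$ define
$$m(y)=\frac\delta2\,\gamma\Big(\frac{|y|}\delta-1\Big),\qquad f(x)=(1+\delta)\sqrt{x_1^2+m(y)^2+h^4}+\frac\delta2|x|^2-3h^2 .$$
The function $m$ is smooth, convex and nonnegative. It vanishes for $|y|\le\delta$, and $|y|/2-\delta\le m\le|y|/2$. So $f$ is smooth and $D^2f\ge\delta I$. For small δ, also $f\ge\rho-2\delta$.

As $\delta\to0$, $f\to\rho$ locally uniformly, uniformly in $h\le\delta$. By convexity, the gradients converge locally uniformly away from $0$. By (8) we can therefore fix $\delta\le\varepsilon/60$ such that, for all $h\le\delta$,
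$$\{f\le5\}\subset\{\rho\le6\},\qquad|Df-Dp|^2\le1-\frac\varepsilon3\ \text{ on }\{\tfrac34\le f\le5\}.\tag{9}$$

**In the rest of §4, constants $C$ depend only on $n$, and not on $h$ or θ, unless indicated.**

Since $-3h^2\le\min f\le-h^2$ and $D^2f\ge\delta I$,
$$|Df|^2\ge2\delta(f+h^2).\tag{10}$$
Also $|Df|\le2+\delta|x|$ and $|D^2f|\le C(h)$ everywhere. On $\{f\ge1/4\}$ the square root in $f$ is at least $1/10$, so $|D^2f|\le C$ there.

Set
$$\ell(z)=\frac1{2\delta s^2}-\frac{\delta\beta^2z^2}2,\qquad z_0=\frac1{\delta s\beta},\qquad\hat\ell(z)=\ell(z)-\gamma(|z|-z_0).$$
Then $\ell(\pm z_0)=0$, we have $\hat\ell=\ell$ where $\ell\ge0$, and
$$|\ell'|=\frac\beta s\,b,\qquad\text{where } b:=\sqrt{1-2\delta s^2\ell}.\tag{11}$$
Define
$$\Omega=\{F<0\},\qquad F(x,z)=f(x)-\hat\ell(z).$$
Since $\delta\beta^2I\le D^2F\le C(h)I$ and $F(0)<0$, this is a smooth, bounded, uniformly convex domain.

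**Lemma 3.** $(1-s)\kappa_{\max}\le C(h)\kappa_{\min}$.

*Proof.* The second fundamental form of ∂Ω is the restriction of $D^2F/|DF|$, and $1-s\le\beta^2$. So it suffices to show $1/C(h)\le s|DF|\le C$ on ∂Ω.

On ∂Ω we have $-3h^2\le f\le\ell\le1/(2\delta s^2)$. Hence $\delta|x|\le2/s$ and $b\le2$, which gives the upper bound.

If $|z|\le z_0$, then $f=\ell\ge0$, and (10) and (11) give
$$s^2|DF|^2\ge\beta^2+2\delta s^4f+2\delta h^2s^2.\tag{12}$$

If $|z|>z_0$, then $s|DF|\ge\beta$ by (11). If in addition $f\ge-h^2/2$, then $|Df|\ge h\sqrt\delta$. Otherwise $\hat\ell(z)<-h^2/2$, and then $|\hat\ell'(z)|\ge h^2/4$. Indeed, this follows from concavity when $|z|-z_0\le2$, and from $\gamma'=1$ when $|z|-z_0\geq2$.

Since $\max(s,\beta)\ge1/\sqrt2$, the lower bound follows in all cases. ∎

### 4.2 The highest point is fast

**Lemma 4.** *For all sufficiently small $h$, independently of θ, there is a Lipschitz $\zeta\ge0$ with $G_c(\zeta)<0$ for $c=\beta/\sqrt h$.*

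*Proof.* Define $z_1\in(0,z_0)$ by $\ell(z_1)=h$, and take $\zeta=(z-z_1)_+$. With $S=\{f<h\}$,
$$\Omega\cap\{z>z_1\}=\{x\in S,\ z_1<z<z_1+\xi(x)\},\qquad\text{where }\hat\ell(z_1+\xi)=f .$$
For $z\ge z_1$ we have $|\hat\ell'|\ge\beta/(2s)$, so $\xi\le4sh/\beta$. On $[z_1,z_0]$ we have $|\hat\ell'|\le\beta/s$. Hence, where $f\ge0$,
$$\xi\ge\frac s\beta(h-f),\qquad|D\xi|\ge\frac s\beta|Df|.\tag{13}$$
Using $\sqrt{1+|D\xi|^2}\ge\beta+s|D\xi|$ and $c^2\xi^2/6\le3s^2h$, we get
$$G_c(\zeta)=\int_S\Big(\int_0^\xi\sqrt{1+c^2t^2}\,dt-\beta\xi\sqrt{1+|D\xi|^2}\Big)dx\le s^2\int_S\xi J\,dx,$$
where $J=1+3h-\frac\beta s|D\xi|$.

On $S$ we have $|y|\le C\sqrt h<\delta$, so $m=0$. Let $S'=S\cap\{|x_1|\ge h^{3/2}\}$. On $S'$ we have $f\ge0$ and $|Df|\ge(1+\delta)/\sqrt{1+h}$. By (13), $J\le-\delta/4$ on $S'$ for small $h$.

On $S\setminus S'$ we have $J\le2$, and $|S\setminus S'|\le Ch^{(n+1)/2}$.

Finally, $S'$ contains $\{h/8\le x_1\le h/4,\ |y|\le\sqrt h\}$. This set has measure at least $h^{n/2}/C$. On it $f\le h/2$, so $\xi\ge sh/(2\beta)$. Altogether, for small $h$,
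$$G_c(\zeta)\le\frac{s^3}\beta\,h^{1+n/2}\Big(C\sqrt h-\frac1C\Big)<0.\qquad∎$$

### 4.3 The centre is slow

**Lemma 5.** *There is $C_1=C_1(n)$ such that, for all $h\le\delta$ and all θ, every solution satisfies $u(0,t)\le C_1\beta t+C(u_0,\Omega,\theta)$.*

*Proof.* Put
$$\varphi(x,z)=\ell(z)-\beta^2p(x),\qquad U=\overline\Omega\cap\{\varphi\ge1\}.$$
The set $U$ contains the origin. On $U$ we have $\ell\ge3/4$, so $\hat\ell=\ell$. On $U\cap\{\varphi\le4\}$ we have $f\le\ell\le5$. So (7) holds there, and $1-\varepsilon/6\le b^2\le1$.

Let $L=10/\sqrt\varepsilon$, and fix three functions:

- Ψ is nonincreasing and smooth on $(1,\infty)$, equals $-L\sqrt{t-1}$ on $[1,3]$, and is constant on $[4,\infty)$.
- χ is smooth and nondecreasing, equals $0$ for $t\le2$, and equals $1$ for $t\ge3$.
- Θ is smooth and nondecreasing, is constant for $t\le1/4$, and equals $t$ for $t\ge1/2$.

Let $\tilde F=\Theta(f)-\ell$. On $U$ we have $\tilde F\le0$ and $|D^2\tilde F|\le C$, and $\tilde F=F$ near $U\cap\partial\Omega$. For a constant $M\ge1$ to be chosen, define on $U$
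$$\psi=\psi_0+M\beta\,\chi(\varphi)\,\tilde F,\qquad\psi_0=\beta^{-1}\Psi(\varphi).$$

*Step 1: $T\psi\cdot\nu>\beta$ on $\partial\Omega\cap\{\varphi>1\}$.*

On $\partial\Omega\cap\{1\le\varphi\le4\}$ set
$$P=b^2+s^2Dp\cdot Df,\qquad R_1=b^2+s^2\beta^2|Dp|^2+\frac{9s^2}{L^2},\qquad R_2=\beta^2b^2+s^2|Df|^2 .$$
By (9),
$$2P-R_1-R_2\ge s^2\big(b^2-|Df-Dp|^2-9/L^2\big)\ge s^2\big(\varepsilon/6-9/L^2\big)>0 .$$
Thus $P>\sqrt{R_1R_2}$. By (11), $-D\varphi\cdot DF=\beta^2P/s^2$ and $|DF|=\sqrt{R_2}/s$. Therefore
$$-\partial_\nu\varphi>\frac{\beta^2}s\sqrt{R_1}=\beta\sqrt{|D\varphi|^2+9\beta^2/L^2}.\tag{14}$$
For $1<\varphi\le3$ we have $|\Psi'|\ge L/3$, so
$$T\psi_0\cdot\nu=\frac{-\partial_\nu\varphi}{\sqrt{|D\varphi|^2+\beta^2/\Psi'^2}}>\beta .$$
On $U\cap\partial\Omega$ we have $D\psi=D\psi_0+M\beta\chi|DF|\,\nu$. By (2), the inequality passes from $\psi_0$ to ψ.

Now let $\varphi\ge3$. By (14), $\partial_\nu\psi_0\ge0$. By (12), $s|DF|\ge\sqrt\delta/2$. Hence
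$$\partial_\nu\psi\ge\frac\beta s\cdot\frac{M\sqrt\delta}2 .$$
For $3\le\varphi\le4$ we have $|D^\top\varphi|\le C$, because $\varphi=f-\beta^2p$ on this part of the boundary. Also $|D\varphi|\le2\beta/s$. Together these give $|D^\top\varphi|\le C\beta$. So $|D^\top\psi|\le C$ on $\partial\Omega\cap\{\varphi\ge3\}$, independently of $M$. By (2), a large $M=M(n)$ completes Step 1.

*Step 2: $\mathcal M\psi\le C\beta$ on $U\cap\{\varphi>1\}$.*

Write $\mathcal M\psi=a:D^2\psi$, where $a=I-T\psi\otimes T\psi$ and $0\le a\le I$. In this step $W=\sqrt{1+|D\psi|^2}$. Note that $D^2\varphi=-\beta^2\operatorname{diag}(D^2p,\delta)$.

*The region $1<\varphi\le2$.* Here $\psi=\psi_0$. The $x$-component $T'$ of $T\psi$ satisfies $|T'|\le\beta^2|Dp|/|\ell'|\le1/4$. By (7),
$$a:D^2\varphi=\beta^2\big(-\Delta p+D^2p(T',T')-\delta a_{zz}\big)\ge\beta^2\varepsilon/2 .$$
Moreover, $a(D\varphi,D\varphi)=|D\varphi|^2/W^2\le\beta^2/\Psi'^2$ and $\Psi''/\Psi'^2=2|\Psi'|/L^2$. Hence
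$$\mathcal M\psi=\frac1\beta\Big(\Psi'\,a:D^2\varphi+\Psi''\,a(D\varphi,D\varphi)\Big)\le\beta|\Psi'|\Big(-\frac\varepsilon2+\frac2{L^2}\Big)<0 .$$

*The region $2\le\varphi\le4$.* Here $|\tilde F|$, $|D_x\tilde F|$ and $|D_x\psi|$ are at most $C$, and
$$\psi_z=\ell'\,\big(\Psi'/\beta+M\beta\chi'\tilde F-M\beta\chi\big).$$
All three terms in the bracket are nonpositive. The first is at most $-\beta$ if $\varphi\le3$, and the last is at most $-\beta$ if $\varphi\ge3$. So $|\psi_z|\ge\beta^2/(2s)$, and $s^2W^2\ge s^2+\beta^4/4\ge1/4$. It follows that
$$a_{zz}=(1+|D_x\psi|^2)/W^2\le Cs^2 .$$
Thus $a(V,V)^{1/2}\le|V_x|+Cs|V_z|$ for every vector $V=(V_x,V_z)$. In particular,
$$a(D\varphi,D\varphi)\le C\beta^2,\qquad a(D\tilde F,D\tilde F)\le C .$$
Each of the four terms in
$$\mathcal M\psi=\Big(\frac{\Psi''}\beta+M\beta\chi''\tilde F\Big)a(D\varphi,D\varphi)+2M\beta\chi'\,a(D\varphi,D\tilde F)+\Big(\frac{\Psi'}\beta+M\beta\chi'\tilde F\Big)a:D^2\varphi+M\beta\chi\,a:D^2\tilde F$$
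is therefore at most $C\beta$.

*The region $\varphi\ge4$.* Only the last term remains, and it is at most $C\beta$.

*Step 3: comparison.*

Choose $C_1$ with $\mathcal M\psi<C_1\beta$. Suppose that the continuous function $u-\psi-C_1\beta t$ attains its maximum over $U\times[0,t_1]$ at $(X,t_0)$ with $t_0>0$.

- Suppose $\varphi(X)=1$. The vector $D\varphi(X)$ is nonzero, and by (14) it points into Ω if $X\in\partial\Omega$. In this direction ψ decreases with infinite slope. This contradicts maximality.
- Suppose $\varphi(X)>1$ and $X\in\partial\Omega$. Then $D^\top u=D^\top\psi$ and $\partial_\nu u\ge\partial_\nu\psi$. Step 1 and (2) give $Tu\cdot\nu>\beta$, a contradiction.
- Suppose $\varphi(X)>1$ and $X\in\Omega$. Then $C_1\beta\le u_t=\mathcal Mu\le\mathcal M\psi$, a contradiction.

So the maximum is attained at $t=0$, and the lemma follows. ∎

**Proof of Theorem A.** Fix $h=h(n)$ so small that Lemma 4 applies and $h^{-1/2}\ge C_1+1$. Lemmas 1, 4 and 5 give $\bar u(t)-u(0,t)\ge\beta t-C(u_0)$. Lemma 3 gives the curvature bound. ∎

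Taking $h$ smaller makes the ratio of the two speeds as large as we please, at the cost of a larger $C_n$.

## 5. Proof of Theorem C(b)

Suppose there is no translator. Let $u$ start from the datum (5) with $v=0$ and $w=\beta/s$. Then $u$ is invariant under all isometries of Ω. Put $c=c_*$.

Since $\mathcal E_c\ge0$, and $\bar u-ct\ge-C$ by (6), identity (4) gives
$$\int_0^\infty\mathcal D(t)\,dt<\infty,\qquad\mathcal D(t):=\int_\Omega e^{c(u-\bar u)}\frac{(u_t-c)^2}W .$$
Choose $t_j\in[j,j+1]$ with $\mathcal D(t_j)\to0$.

If $\operatorname{osc}u(\cdot,t)$ were bounded, then $u-ct$ would be bounded by (6). By (K2), a subsequence of $u(\cdot,t_j)-ct_j$ would converge in $C^2(\overline\Omega)$. Since $\mathcal D(t_j)\to0$, the limit would be the profile of a translator. So the oscillation is unbounded. As $|u_t|\le\Lambda$, we may pass to a subsequence with $\operatorname{osc}u(\cdot,t_j)\to\infty$.

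*Step 1: the fast region.* Put
$$u_j=u(\cdot,t_j)-\bar u(t_j),\qquad g_j=\operatorname{div}Tu_j=u_t(\cdot,t_j)/W_j .$$
By Lemma 2, along a further subsequence $e^{cu_j}\to\zeta$ in $L^1$ and a.e., and $g_j\to g$ weakly-$*$ in $L^\infty$. Let $\omega=\{\zeta>0\}$. This set has the symmetries of Ω.

Lemma 2, applied to $u_j$ and to $\min u_j-u_j$, shows that $\{u_j>-1\}$ and $\{u_j<\min u_j+1\}$ both have measure at least λ. Since $\min u_j\to-\infty$, we obtain $0<|\omega|<|\Omega|$. Also,
$$\int e^{cu_j}(g_j)_-^2\le\int e^{cu_j}(g_j-c/W_j)^2\le\mathcal D(t_j)\to0,$$
so $g\ge0$ a.e. on ω.

Off ω we have $u_j\to-\infty$ a.e. Choose $k_j\to\infty$ so slowly that $|\{u_j>-2k_j\}\setminus\omega|\to0$. Let Γ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Then
$$v_j:=\Gamma(u_j+k_j)\to1_\omega\ \text{ in }L^1,\qquad|B_j|\to0,\quad\text{where }B_j:=\{0<u_j+k_j<1\}.$$

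*Step 2: minimality.* For every $v\in BV(\Omega)$, integration by parts gives
$$E(v)+\int g_jv=\int|Dv|-\int Tu_j\cdot Dv\ge0.\tag{15}$$
Hence $E(v)+\int gv\ge0$. For $v=v_j$, the middle expression in (15) is at most $C|B_j|$. Thus $E(v_j)\to-\int_\omega g$.

For $0\le v\le1$ we have
$$E(v)=(1-\beta)\int_\Omega|Dv|+\beta\int_{\mathbb R^n}\big|D\big((1-v)1_\Omega\big)\big|-\beta\,\mathcal H^{n-1}(\partial\Omega),$$
and both integrals are lower semicontinuous in $L^1$. Consequently ω has finite perimeter and $E(\omega)=-\int_\omega g=\lim E(v_j)$. Each of the two integrals must then converge separately, so
$$\int_\Omega|Dv_j|\to\int_\Omega|D1_\omega|.\tag{16}$$
In particular, ω minimizes $E(\omega)+\int_\omega g$. Since $g\ge0$ on ω, we also have
$$E(\omega')\ge-\int_{\omega'}g\ge E(\omega)\qquad\text{for all }\omega'\subset\omega.\tag{17}$$

Let Σ be the regular part of $\overline{\partial\omega\cap\Omega}$ given by (K3). It is nonempty because Ω is connected. Comparing ω with $\omega\setminus B_r$ gives $\mathcal H^{n-1}(\Sigma\cap B_r)\le Cr^{n-1}$.

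*Step 3: Σ is minimal.* We have the identity
$$\operatorname{div}\big(W_jI-Du_j\otimes Du_j/W_j\big)=-g_jDu_j .$$
Test it with $\Gamma'(u_j+k_j)V$, where $V\in C_c^1(\Omega;\mathbb R^n)$. This gives
$$\int\Gamma'\Big(W_j\operatorname{div}V-\frac{Du_j\cdot DV\,Du_j}{W_j}\Big)=\int\Big(\Gamma'g_j-\frac{\Gamma''}{W_j}\Big)Du_j\cdot V .$$
The right side is $O(|B_j|)$, because $|g_j|\le\Lambda/W_j$. On the left, both $W_j$ and $|Du_j|^2/W_j$ differ from $|Du_j|$ by at most $1$. With $N_j=Dv_j/|Dv_j|$, it follows that
$$\int(\operatorname{div}V-N_j\cdot DV\,N_j)\,|Dv_j|\to0 .$$
By (16) and Reshetnyak's continuity theorem, $\int_\Sigma\operatorname{div}_\Sigma V=0$. So Σ is minimal. It meets ∂Ω at a constant angle, so it is smooth up to ∂Σ by elliptic regularity.

*Step 4: Σ is stable.* Let $0\le\phi\in C_c^\infty(\Sigma)$. Choose a smooth vector field that is tangent to ∂Ω, vanishes near $\overline\Sigma\setminus\Sigma$, and has $N$-component φ on Σ. Its forward flow maps ω into itself. By (17) and (K4), $Q(\phi)\ge0$. Since $Q(\phi)=Q(|\phi|)$, approximation extends this to all compactly supported Lipschitz φ. ∎

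## 6. Proof of Theorem B

By Theorem C(b) and (K2), it suffices to exclude a stable capillary minimal hypersurface Σ having the symmetries of Ω. Suppose that one exists.

Cover $\overline\Sigma\setminus\Sigma$ by finitely many balls with $\sum r_i^{n-3}$ small, and cut off on the doubled balls. By the area bound, this gives compactly supported Lipschitz functions $0\le\eta\le1$ on Σ with
$$\eta\to1\ \text{pointwise},\qquad\int_\Sigma|\nabla\eta|^2\to0 .$$
Below, $o(1)$ refers to this limit.

We have $\partial\Sigma\ne\emptyset$. Otherwise $\int_\Sigma\operatorname{div}_\Sigma(\eta^2X)=0$, with $X$ the position vector, would force $\mathcal H^{n-1}(\Sigma)=0$. We will also use the Jacobi equation $\Delta N+|A|^2N=0$.

### 6.1 Pinched domains

Write $\kappa=\kappa_{\max}$, and let $K=\{X\in\Omega:\operatorname{dist}(X,\partial\Omega)\ge1/\kappa\}$, a closed convex set. Blaschke's rolling theorem says that $X-\nu(X)/\kappa\in K$ for every $X\in\partial\Omega$. Let $\pi_K$ be the nearest-point projection onto $K$, and set
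$$Y(X)=\kappa\,(X-\pi_KX).$$
Then $Y=\nu$ on ∂Ω. The inequality $|\pi_KX-\pi_KX'|^2\le(\pi_KX-\pi_KX')\cdot(X-X')$ gives
$$|Y(X)-Y(X')|^2\le\kappa\,(Y(X)-Y(X'))\cdot(X-X').$$
So $Y$ is Lipschitz and $|\nabla Y|^2\le\kappa\operatorname{div}_\Sigma Y$ a.e. on Σ. Since Σ is minimal and $Y\cdot\mu=s$,
$$\int_\Sigma\eta^2|\nabla Y|^2\le\kappa s\int_{\partial\Sigma}\eta^2+o(1).\tag{18}$$

We test stability with the components of $\eta(N-\tau Y)$, where
$$\tau=\frac{1-s}\beta,\qquad\text{so that}\qquad1-2\tau\beta+\tau^2=\frac{2\tau s^2}\beta.\tag{19}$$
In a ball, related combinations of the normal and the position vector were used by Wang and Xia [WX].

Sum $Q$ and its bilinear form over components. The Jacobi equation and $\partial_\mu N\cdot\nu=sA(\mu,\mu)$ give
$$Q(\eta N)=\int_\Sigma|\nabla\eta|^2-\int_{\partial\Sigma}q\eta^2,$$
$$Q(\eta N,\eta Y)=\int_{\partial\Sigma}\eta^2\big(sA(\mu,\mu)-\beta q\big)+\int_\Sigma\Big(|\nabla\eta|^2N\cdot Y+\eta\sum_i\nabla\eta\cdot(N_i\nabla Y_i-Y_i\nabla N_i)\Big),$$
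$$Q(\eta Y)=\int_\Sigma\eta^2\big(|\nabla Y|^2-|A|^2|Y|^2\big)-\int_{\partial\Sigma}q\eta^2+o(1).$$
Now expand $Q(\eta N-\tau\eta Y)$. The interior term containing $\nabla N$ is absorbed by means of
$$2\tau\eta|\nabla\eta||Y||A|\le\tau^2\eta^2|A|^2|Y|^2+|\nabla\eta|^2 .$$
The other terms containing $\nabla\eta$ are $o(1)$. By (19), the boundary integrand is $\eta^2$ times
$$-(1-2\tau\beta+\tau^2)\,q-2\tau sA(\mu,\mu)=-\frac{2\tau s}\beta\,\kappa_\perp .$$
Thus $A(\mu,\mu)$ cancels. With (18) we obtain
$$0\le Q(\eta N-\tau\eta Y)\le\frac{\tau s}\beta\Big((1-s)\kappa_{\max}-2\kappa_{\min}\Big)\int_{\partial\Sigma}\eta^2+o(1).$$
The bracket is negative and $\partial\Sigma\neq\emptyset$, so this is a contradiction.

### 6.2 Bodies of revolution

Let Ω, and hence Σ, be invariant under $O(n-1)$ acting on the first $n-1$ coordinates. Let $r$ be the distance to the axis, and let a subscript $r$ denote the radial component.

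At points of ∂Σ off the axis, $N$, μ and ν lie in the meridian plane, and $\nu_r\ge0$. The $n-2$ principal curvatures of Σ along the parallels equal $N_r/r$. Hence
$$A(\mu,\mu)=-(n-2)\frac{N_r}r,\qquad\partial_\mu N=A(\mu,\mu)\,\mu .$$
For $N'=(N_1,\dots,N_{n-1})$, the relation $\nu=s\mu+\beta N$ then gives
$$N'\cdot(\partial_\mu N'-qN')=-\frac{N_r^2}s\Big(\frac{(n-2)\nu_r}r+\kappa_\perp\Big).$$
By the Jacobi equation,
$$0\le Q(\eta N')\le\int_\Sigma|\nabla\eta|^2-\frac{\kappa_{\min}}s\int_{\partial\Sigma}\eta^2N_r^2 .$$
So $N_r=0$ a.e. on ∂Σ. Hence $A(\mu,\mu)=0$ and $q\ge\kappa_{\min}/s$ there. Now $Q(\eta)\ge0$ gives $\int_{\partial\Sigma}\eta^2=o(1)$, a contradiction. This proves Theorem B. ∎

**Conclusion.** For $\theta\ne\pi/2$, let $P_n(\theta)$ be the supremum of all $P$ such that every uniformly convex domain in $\mathbb R^n$ with $\kappa_{\max}<P\kappa_{\min}$ carries a translator with angle θ. Altschuler and Wu proved $P_2(\theta)=\infty$. For $n\ge3$ we have shown
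$$\frac2{1-\sin\theta}\le P_n(\theta)\le\frac{C_n}{1-\sin\theta}.$$
We do not determine the best constant.
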